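# The Mutual Information is an Achievable Secret Key Rate for an Open Set of Binary Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the source model of key agreement, in which two parties observing $X$ and $Y$ use public discussion to produce a key that is hidden from an eavesdropper observing $Z$. The secret key capacity is at most $I(X;Y)$, and Abin and Gohari asked whether this rate can survive a general eavesdropper. We show that it does on a non-empty open set of binary sources whose three variables are pairwise dependent. It also does for an open set of pairs $(X,Y)$ when $Z$ is $X\oplus Y$ observed through a fixed noisy channel, however weak the noise. For pairwise dependent binary sources, the rate $I(X;Y)$ strictly exceeds the Gohari–Anantharam lower bound and each of its finite-letter versions. In our scheme the parties use secure computation to sample a low-weight auxiliary sequence that neither could sample alone. The oblivious transfers this consumes are regenerated from the source at no cost in key rate. The noiseless XOR source is not covered.

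## I. Introduction

In the source model of key agreement [1], [2], Alice, Bob and an eavesdropper, Eve, observe i.i.d. copies of $X$, $Y$ and $Z$ respectively. Alice and Bob converse over a public channel and then output a common key about which Eve must know almost nothing. The largest possible key rate is the secret key capacity $S(X;Y\|Z)$. No formula for it is known, even when all three variables are binary. It never exceeds $I(X;Y)$, and it equals $I(X;Y)$ if $Z$ is independent of $X$ or of $Y$.

Abin and Gohari [3] asked whether $I(X;Y)$ remains achievable when $Z$ is a general random variable. For binary sources there is a natural reason to expect a loss. If the three variables are pairwise dependent, then any informative first message is correlated both with the listener's observation and with Eve's. Sending it in public wastes shared information, and hiding it in the key compromises the key.

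In this paper, we show that the loss can nevertheless vanish, and that it does so on a set of binary sources of positive measure.

### A. Related Work

The one-way capacity was found by Ahlswede and Csiszár [2], and Maurer [1] showed that interaction can help. Upper bounds were developed in [4], [5], [6], and the best known general lower bound is that of Gohari and Anantharam [6]. Gohari, Günlü and Kramer [7] showed that this lower bound can vanish when the capacity is positive. They also observed that it is tight for all previously considered sources of known capacity. More recently, Pauwels, Gisin and Renner [8] found a source with bound information, whose capacity is zero.

The closest work is [3]. It gives conditions under which the best known upper bound equals $I(X;Y)$, and verifies them for every binary pair with $Z=X\oplus Y$. It conjectures that $I(X;Y)$ is not achievable for the general XOR source.

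Our proof borrows several tools from cryptography. We evaluate circuits on secret shares as in [9], [10]. Oblivious transfer from noisy resources goes back to [11], was obtained at constant rate in [12], and was studied in the presence of an eavesdropper in [13]. Our use of algebraic geometry codes follows [14], [15], [16]. We need one extra property, namely that everything Alice sends is independent of Bob's and Eve's observations jointly, so we give a complete construction. Secure sampling of many biased coins was studied in [17]. Borrowing a resource and then regenerating it is the idea behind entanglement breeding [18].

### B. Main Contribution

Our main result, Theorem 2, is a sufficient condition for $S(X;Y\|Z)=I(X;Y)$ on arbitrary finite alphabets. It determines the capacity on a non-empty open subset of the simplex of binary sources (Corollary 1). It also determines the capacity of an open family of noisy XOR sources, for every positive noise level (Corollary 2).

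Theorem 3 shows that, for pairwise dependent binary sources, the value $I(X;Y)$ lies strictly above the bound of [6] applied to blocks of any fixed length. We know of no earlier binary source whose capacity has been determined and has this property. We neither prove nor disprove the conjecture of [3], which concerns the noiseless XOR.

### C. Intuition Behind the Main Result

Let $Z$ be a noisy version of $X\oplus Y$. Any binary channel from $X$ to $Y$ can be written as $Y=T(X)$, where $T$ is a random function independent of $X$. Given $T$, either $Y$ or $X\oplus Y$ is constant, so $Y$ is independent of $Z$. Suppose that Bob knew $T$. Announcing it would waste nothing, because it is independent of Alice's observation. After the announcement, Eve would know nothing more about $Y$.

Neither party knows $T$, but they can sample it by secure computation. The messages of this computation can be hidden from Eve. Doing so costs exactly as much key as the messages add to the mutual information between the parties. The real expense is the supply of oblivious transfers.

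This supply can be met when the source is close to one with $Y$ independent of $Z$. We then choose $T$ to equal a null symbol at almost all positions. Testing whether a block of length $L$ is entirely null takes only $O(\log L)$ gates, so the sampling is cheap. The null positions, meanwhile, yield new oblivious transfers at a constant rate. We therefore divide time into stages, each of which supplies the next.

### D. Paper Outline

Section II defines the problem and recalls the known bounds. Section III states our results. The main theorem is proved in Section IV, its corollaries in Section V, and the comparison with [6] in Section VI. Section VII lists open questions. Two constructions are deferred to the appendices.

### E. Notation

Alphabets are finite and logarithms are to base 2. We write $\|\cdot\|$ for total variation distance and $\perp$ for independence. A statement about a sequence of joint laws holds *asymptotically* if the laws are within $o(1)$ in total variation of laws for which it holds exactly. We use the standard continuity bound: changing the law of $(U,V)$ by $o(1)$ changes $H(U|V)$ by $o(1+\log|\mathcal U|)$, whatever the alphabet of $V$.

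## II. Problem Formulation

A *source* is a law $P$ on $\mathcal X\times\mathcal Y\times\mathcal Z$. Alice, Bob and Eve observe the components of $(X^n,Y^n,Z^n)\sim P^{\times n}$.

**Definition 1.** In a *key agreement protocol*, Alice and Bob use private randomness and exchange finitely many public messages, with transcript $F$. They then output $K_A$ and $K_B$ in a set $\mathcal K$.

**Definition 2.** A rate $R$ is *achievable* if there are protocols with $\log|\mathcal K|=nR+o(n)$ such that
$$\Pr(K_A\ne K_B)\to0,\qquad H(K_A|Z^n,F)=nR-o(n).$$
The *secret key capacity* $S(X;Y\|Z)$ is the supremum of the achievable rates.

The capacity is the same under strong secrecy [19]. We will need the following bounds.

**Theorem 1** (Maurer [1], Ahlswede and Csiszár [2])**.** *Every source satisfies*
$$I(X;Y)-\min\{I(X;Z),I(Y;Z)\}\le S(X;Y\|Z)\le I(X;Y).\tag{1}$$

Suppose that local processing and public discussion turn $n$ samples into variables $A$ for Alice and $B$ for Bob, and let $E$ be all that Eve has seen. Repeating this on independent blocks shows that
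$$nS(X;Y\|Z)\ge S(A;B\|E).\tag{2}$$

Finally, we recall the lower bound of [6]. Let $U_1,\dots,U_k$ be generated alternately, from $(X,U^{i-1})$ for odd $i$ and from $(Y,U^{i-1})$ for even $i$. Let $V_i$ be the listener's variable, which is $Y$ for odd $i$ and $X$ for even $i$. Then $S(X;Y\|Z)\ge S_{\rm GA}(P)$, where
$$S_{\rm GA}(P):=\sup\sum_{i=i_0}^{k}\big[I(U_i;V_i|U^{i-1})-I(U_i;Z|U^{i-1})\big].\tag{3}$$
The supremum is over all $k$, $i_0$ and $U_1,\dots,U_k$. The one-way capacities are special cases of (3).

## III. Main Results

### A. A Condition on Sources

Our results apply near a reference source $P^0$ of the following kind.

**Condition 1.** The law $P^0_{XY}$ is positive everywhere, and under $P^0$ the random variable $P^0_{Y|X}(Y|X)$ is not almost surely a function of $(Y,Z)$.

In words, Bob and Eve together cannot tell how well Alice predicts $Y$. The condition holds whenever $P^0$ is positive everywhere and $X$ and $Y$ are dependent.

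### B. The Mutual Information is Achievable for Some Sources

**Theorem 2.** *Let $P^0$ satisfy Condition 1, and let $\mathcal T$ be a finite set containing a symbol $0$. There is an $\varepsilon>0$ with the following property. Let $\|P-P^0\|\le\varepsilon$, and suppose that some channel $P_{T|XY}$ with outputs in $\mathcal T$ satisfies, under $P\times P_{T|XY}$,*
$$T\perp X,\qquad Y\perp Z\mid T,\tag{4}$$
*and, for some positive functions $\alpha$ and $\beta$,*
$$P_{T|XY}(0|x,y)=\alpha(x)\beta(y)\ge1-\varepsilon\quad\text{for all }x,y.\tag{5}$$
*Then $S(X;Y\|Z)=I(X;Y)$ for the source $P$.*

Theorem 2 is proved in Section IV.

### C. Remarks on the Main Theorem

1. If $T$ could be generated from $Y$ alone, then (4) would give the conclusion by one-way communication. Here $T$ depends on both observations. The product form in (5) does not let the parties sample it separately, because each would then learn too much. In particular, $T$ would no longer be independent of Alice's private coins.

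2. The constant $\varepsilon$ is small, and we make no attempt to estimate it. The gain over (1) is accordingly small. The point is that $\varepsilon$ is fixed and the loss from $I(X;Y)$ is exactly zero.

3. Condition 1 fails when $Z=X\oplus Y$, since $(Y,Z)$ then determines $X$. This is why the noiseless XOR source is excluded.

### D. Two Families of Binary Sources

For a binary source $P^0$, define
$$\Gamma:=\sum_xP^0_X(x)\big[P^0_{Z|XY}(1|x,1)-P^0_{Z|XY}(1|x,0)\big],$$
$$\Lambda:=\operatorname{Cov}_{P^0}(X,Z\,|\,Y=1)-\operatorname{Cov}_{P^0}(X,Z\,|\,Y=0).$$

**Corollary 1.** *Let $P^0$ be positive on $\{0,1\}^3$, with $X$ and $Y$ dependent, $Y\perp Z$, and $\Gamma\Lambda\ne0$. Then $S(X;Y\|Z)=I(X;Y)$ for every $P$ sufficiently close to $P^0$ that satisfies $\Gamma\cdot\operatorname{Cov}_P(Y,Z)\ge0$.*

Every positive and dependent $P^0_{XY}$ extends to such a source. Take
$$P^0_{Z|XY}(1|x,y)=\tfrac12+\tfrac y2\big(x-\mathbb E[X|Y=1]\big).\tag{6}$$
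Then $Y\perp Z$, while
$$\Gamma=\tfrac12\big(\mathbb EX-\mathbb E[X|Y=1]\big),\qquad\Lambda=\tfrac12\operatorname{Var}(X|Y=1),\qquad\operatorname{Cov}(X,Z)=P^0_Y(1)\Lambda$$
are all non-zero. Adding a small multiple of $y$ to (6) gives $\operatorname{Cov}(Y,Z)$ either sign. Hence Corollary 1 covers a non-empty open set of binary sources in which all three pairs are dependent.

For the second family, call a channel $W$ with binary input *noisy* if $W(z|0)W(z|1)>0$ for some output $z$. Binary symmetric and erasure channels with parameter in $(0,1)$ are examples.

**Corollary 2.** *Let $Z$ be the output of a fixed noisy channel with input $X\oplus Y$. Let $P^0_{XY}$ be positive on $\{0,1\}^2$, with $X$ and $Y$ dependent and $X\oplus Y\perp Y$. Then $S(X;Y\|Z)=I(X;Y)$ for every $P_{XY}$ in a neighborhood of $P^0_{XY}$.*

The same holds with $X$ and $Y$ exchanged. In particular, Corollary 2 covers all sufficiently small perturbations of any doubly symmetric binary pair with crossover probability other than $0$, $1/2$ and $1$.

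### E. On the Best Known Lower Bound

**Theorem 3.** *Let $P$ be a binary source in which $X$, $Y$ and $Z$ are pairwise dependent. Then for every $n\ge1$,*
$$\tfrac1nS_{\rm GA}(P^{\times n})<I(X;Y).$$

On the open set exhibited after Corollary 1, the capacity is therefore strictly larger than every finite-letter version of (3).

## IV. Proof of Theorem 2

The converse is contained in (1), so we prove achievability.

### A. Preliminaries: Secret Messages

It is convenient to allow *secret* messages, which Eve does not see. The next lemma gives their price. It rests on the observation in [5] that giving Eve a variable reduces the key rate by at most its entropy.

**Lemma 1.** *If $U$ is a function of $X$, then*
$$S(X;Y\|Z)\ge S(X;Y,U\|Z)-H(U|Y).$$
*The same holds with the roles of Alice and Bob exchanged.*

*Proof.* Take protocols achieving a rate $R$ for the source on the right, and fix $\eta>0$. Alice first publishes a Slepian–Wolf bin index $J$ of $U^n$ at rate $H(U|Y)+\eta$. The parties then run the protocol with Bob's estimate in place of $U^n$. The estimate is wrong with probability $o(1)$, so continuity gives
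$$I(K_A;K_B)\ge nR-o(n),\qquad I(K_A;Z^n,F,J)\le n\big(H(U|Y)+\eta\big)+o(n).$$
Apply (2) and (1) to the triple $(K_A,K_B,(Z^n,F,J))$. Then let $n\to\infty$ and $\eta\to0$. ∎

A party's *view* consists of its source variable, its private randomness, and the messages it has received.

**Lemma 2.** *Consider a finite protocol on one sample of a source $(X,Y,Z)$. Suppose that all messages are secret, except for public announcements $F=(F_1,\dots,F_J)$ made by Bob. Let $A_j$ be Alice's view just before $F_j$, and let $B$ be Bob's final view. Then*
$$S(X;Y\|Z)\ge I(X;Y)-\sum_{j=1}^JI(F_j;A_j|F^{j-1})-I(B;Z|F).\tag{7}$$

*Proof.* Private randomness changes neither the capacity nor the mutual information between the views. Each message $U$ is a function of the sender's view. If the listener's view is $V$, then sending $U$ raises the mutual information between the views by $H(U|V)$.

Let $A$ be Alice's final view. Apply Lemma 1 to each secret message, (2) to each announcement, and (1) at the end. This gives
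$$\begin{aligned}S(X;Y\|Z)&\ge I(A;B)-I(B;Z,F)-\sum_{U\text{ secret}}H(U|V)\\&=I(X;Y)+\sum_jH(F_j|A_j)-H(F)-I(B;Z|F),\end{aligned}$$
where we used that $F$ is a function of $B$. Since $F^{j-1}$ is a function of $A_j$, the last expression is the right-hand side of (7). ∎

Thus secret messages are free, provided that Bob's final view is independent of Eve's variable given the announcements. Below, we pad protocols with constant messages so that their schedule does not depend on the run.

### B. Sampling the Auxiliary Sequence

Fix $q=2^{16}$. A *token* is a quadruple of elements of $\mathbb F_q$, of which Alice holds $(a,a')$ and Bob holds $(b,b')$. Here $a,a',b$ are independent and uniform, and
$$a'+b'=ab.\tag{8}$$
This is a standard form of precomputed oblivious transfer.

A *program* is a circuit of XOR, NOT and AND gates. Its inputs are constants, bits computed from $X^m$ alone or from $Y^m$ alone, and *hidden* fair bits. It may *open* wires, and its later gates may depend on the opened values. Its *cost* is the largest number of AND gates used in any run.

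A program of cost $N$ can be executed with $2N$ tokens, as follows [9], [10]. Each wire is held as the sum of two bits, one for each party. For a hidden bit, each party draws a private fair bit. XOR and NOT gates are local. An AND gate requires shares of two products of the form $st$, where Alice holds $s$ and Bob holds $t$. For each such product, the parties take the next token and secretly exchange $s+a$ and $t+b$. Their shares are
$$\pi\big(s(t+b)+a'\big)\quad\text{and}\quad\pi\big((s+a)b+b'\big),$$
where $\pi:\mathbb F_q\to\mathbb F_2$ is a fixed $\mathbb F_2$-linear map with $\pi(1)=1$. By (8), these shares add up to $st$. To open a wire, Alice secretly sends her share and Bob announces the sum.

The probabilities in $P_{T|XY}$ are arbitrary real numbers, and we must realize them with vanishing error at bounded cost per coin. The next lemma, proved in Appendix A, does this.

**Lemma 3.** *There is an absolute constant $C$ with the following property. For each $p\in[0,1]$ and all large $N$, some program with no source inputs has cost at most $CN$, opens at most $CN$ bits, and produces $N$ further wires. Asymptotically, these wires are i.i.d. $\mathrm{Bern}(p)$ and independent of the opened bits.*

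**Lemma 4.** *Let $P_{T|XY}$ satisfy (5), and fix $L\ge1$. For large multiples $m$ of $L$, there is a program on $(X^m,Y^m)$ of cost at most*
$$m\Big(\frac{C_1\log(2L)}{L}+\varepsilon C_2(L)\Big)\tag{9}$$
*that opens $O(m)$ bits. Asymptotically, the opened bits encode a pair $(T^m,F_0)$, where $T^m$ is the output of $P_{T|XY}^{\times m}$ and $F_0$ is independent of $(X^m,Y^m,Z^m,T^m)$. The constants $C_1$ and $C_2(L)$ depend on the alphabet sizes but not on the probabilities.*

*Proof.* Rescale so that $\max\alpha=1$; then $\beta\le1$. The program first prepares the coins needed below, using Lemma 3 once for each of finitely many biases. Let $F_0$ be the bits opened in doing so. Then divide the positions into blocks of length $L$.

In a given block, let $n_x$ and $n_y$ count the occurrences of the symbols $x$ and $y$. The conditional probability that $T^L$ is entirely null is
$$\prod_x\alpha(x)^{n_x}\prod_y\beta(y)^{n_y}.\tag{10}$$
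Alice inputs the binary digits of each $n_x$, and Bob those of each $n_y$. For digit $j$ of $n_x$, the program takes a coin of bias $\alpha(x)^{2^j}$ and computes the bit "the digit is 0 or the coin is 1". It does the same for each $n_y$, using $\beta$. It opens the AND of all these bits, which equals 1 with probability (10). In that case we set $T^L=0$. This step costs at most $C_1\log(2L)$ per block, including the coins.

Otherwise the program samples $T^L$ from its conditional law given $(x^L,y^L)$ and given $T^L\ne0$, and opens it. It does so one bit at a time. It holds one coin for every $(x^L,y^L)$ and every prefix of the output, and it selects the appropriate coin by a circuit. The cost of this step is bounded in terms of $L$ and the alphabet sizes.

Each block needs the second step with probability at most $L\varepsilon$. With probability $1-o(1)$, at most $2\varepsilon m$ blocks need it. We prepare coins for that many blocks and stop if they run out. This gives (9). ∎

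### C. Regenerating the Tokens

The next lemma is proved in Appendix B. Boldface letters denote vectors indexed by the tokens.

**Lemma 5.** *Let $P^0$ satisfy Condition 1. There are $\rho>0$, a neighborhood $\mathcal N$ of $P^0$, and protocols for an unbounded set of lengths $n'$, with the following property. The protocol of length $n'$ uses $n'$ samples and only secret messages, of which Alice sends just one. It outputs $k$ pairs $(a,a')$ to Alice and $k$ pairs $(b,b')$ to Bob, where $\rho n'\le k\le n'$. If the samples are i.i.d. with a law $Q\in\mathcal N$, then asymptotically:*

- **(E1)** *all $k$ quadruples satisfy (8);*
- **(E2)** *$\mathbf b$ is uniform and independent of Alice's view;*
- **(E3)** *$\mathbf a$ and Alice's message are jointly uniform, and independent of the triple formed by $Y^{n'}$, $Z^{n'}$ and Bob's private randomness.*

### D. Completing the Proof

*1) Choice of parameters.* Take $\rho$ and $\mathcal N$ from Lemma 5. Choose first $L$ and then $\varepsilon<1/2$ so that (9) is at most $\rho m/6$, and so that $\mathcal N$ contains every law within $2\varepsilon$ of $P^0$. Let $P$ and $T$ be as in the theorem. The law $Q$ of $(X,Y,Z)$ given $T=0$ is within $\varepsilon$ of $P$, so $Q\in\mathcal N$.

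For each length $n'$ in Lemma 5, let $m$ be the least multiple of $L$ with $m\ge2n'$. For large $n'$ we have $\rho m/3\le k\le m/2$. Thus $k$ tokens suffice to execute the program of Lemma 4.

*2) The protocol.* Fix a number $s$ of stages. For now, suppose that the parties start with $k$ independent tokens. In each stage they take $m$ fresh samples and do the following.

1. They execute the program of Lemma 4 with their current tokens. Let $F$ denote the announcements.
2. They apply Lemma 5 to the first $n'$ positions with $T_i=0$, and keep its outputs as the tokens for the next stage.

With probability $1-o(1)$ there are enough null positions for the second step. Otherwise the parties output zeros.

*3) The invariant.* At the start of a stage, let $A$ and $B$ be the two views. Let $\bar Z$ collect Eve's samples from earlier stages, and let $\bar F$ collect the earlier announcements. We omit unused samples from the views, since they are independent of everything so far. We claim that, asymptotically as $m\to\infty$:

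- **(I1)** the current quadruples satisfy (8);
- **(I2)** $\mathbf b$ is uniform and independent of $A$;
- **(I3)** $\mathbf a$ is uniform and independent of $(B,\bar Z)$;
- **(I4)** $B\perp\bar Z\mid\bar F$.

These statements hold before the first stage. We show that each stage preserves them. Since $s$ is fixed, the accumulated error remains $o(1)$.

*4) Alice's side.* The stage depends on the past only through the tokens. At a cost of $o(1)$, we may therefore assume that $(A,\mathbf b,\mathbf b')$ satisfies (I1) and (I2) exactly.

Let $\Xi$ consist of $A$, Alice's private bits for the program, and the elements $t+b$ that she receives. For an unused token, include $b$ itself. Fix $A$, the fresh samples, and both parties' private bits. The $j$-th received element is then $b_j$ plus a bit determined by $b_1,\dots,b_{j-1}$. Hence the received elements are jointly uniform. Moreover, Alice's private bits are independent of the hidden bits, and $F$ is a function of the fresh samples and the hidden bits. It follows that
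$$\Xi\perp(X^m,Y^m,Z^m,F).\tag{11}$$

Just before the $j$-th announcement of the stage, Alice's view $A_j$ is a function of $(\Xi,X^m,F^{j-1})$. By Lemma 4 and (4), $F$ is asymptotically independent of $X^m$. Since $F_j$ is a single bit, (11) and continuity give
$$I(F_j;A_j|\bar F,F^{j-1})=o(1)\tag{12}$$
uniformly in $j$.

Given $F$, the positions used in the second step are asymptotically i.i.d. with law $Q$, and independent of $\Xi$ and of the other positions. So (E1) and (E2) give (I1) and (I2) for the next stage.

*5) Bob's side.* Now assume instead that $(B,\bar Z,\mathbf a,\mathbf a')$ satisfies (I1), (I3) and (I4) exactly. By the same argument, Bob's private bits and the masked elements he receives are uniform and independent of $(B,\bar Z,X^m,Y^m,Z^m,F)$. Each share that Alice sends when a wire is opened is determined by his own share and by $F$.

Let $\Theta$ consist of these bits and masked elements, together with his randomness and Alice's message in the second step. His view at the end of the stage is a function of $(B,Y^m,F,\Theta)$. By (E3), the following four objects are asymptotically independent, and the last is asymptotically uniform:
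$$(B,\bar Z),\qquad(Y^m,Z^m,F),\qquad\Theta,\qquad\text{the new }\mathbf a.$$
This gives (I3). By Lemma 4 and (4), we also have $Y^m\perp Z^m\mid F$ asymptotically. Together with (I4) for the current stage, this gives (I4) for the next.

*6) Taking limits.* Let $G_A$ and $G_B$ be the two halves of the initial tokens. We apply Lemma 2 to the whole protocol. There are $O(m)$ announcements, so (12) bounds the sum in (7) by $o(m)$. By (I4) and continuity, the last term of (7) is also $o(m)$. Thus
$$S(X^{sm},G_A;Y^{sm},G_B\|Z^{sm})\ge smI(X;Y)-o(m).\tag{13}$$

It remains to pay for the initial tokens. Alice can generate both halves, send $G_B$ as a secret message, and ignore it afterwards. This is legitimate because Definition 2 requires secrecy only from Eve. By (2) and Lemma 1, the price is at most $H(G_B)\le2k\log q\le16m$. Combining this with (13) and dividing by $sm$, we obtain
$$S(X;Y\|Z)\ge I(X;Y)-\frac{16}{s}-o(1).$$
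Letting $m\to\infty$ and then $s\to\infty$ completes the proof. ∎

## V. Proofs of the Corollaries in Section III-D

In both cases, we write $P$ as a mixture of sources that have the $X$-marginal of $P$, have the channel $P_{Z|XY}$, and satisfy $Y\perp Z$. The index $T$ of the mixture is then the output of a channel $P_{T|XY}$ and satisfies (4). The component $T=0$ is built in the same way for both corollaries.

### A. The Null Component

Let $N=Z$ for Corollary 1 and $N=X\oplus Y$ for Corollary 2. Under $P^0$ we have $Y\perp N$ and
$$\Lambda_N:=\operatorname{Cov}(X,N|Y=1)-\operatorname{Cov}(X,N|Y=0)\ne0.$$
This is assumed in Corollary 1. In Corollary 2 it holds because $\Lambda_N=-2\operatorname{Var}(N)$.

Put $\delta=\operatorname{Cov}_P(Y,N)$. If $\delta=0$, then $Y\perp Z$ and (1) gives the result. So assume that $\delta\ne0$. Consider the tilted source $Q\propto e^{\lambda x+\mu y}P$ and the map
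$$(\lambda,\mu)\mapsto\big(Q(N=1|Y=1)-Q(N=1|Y=0),\ Q_X(1)-P_X(1)\big).$$
At $(\lambda,\mu)=(0,0)$ its value is $(\delta/\operatorname{Var}_P(Y),0)$. At that point, for $P=P^0$, its Jacobian is the invertible matrix
$$\begin{bmatrix}\Lambda_N&0\\\operatorname{Var}(X)&\operatorname{Cov}(X,Y)\end{bmatrix}.$$
By the implicit function theorem, for $P$ near $P^0$ the map has a zero with $\lambda,\mu=O(|\delta|)$. The corresponding $Q$ satisfies $Q_X=P_X$ and $Y\perp N$, and hence $Y\perp Z$.

Let $\eta=\sqrt{|\delta|}$ and define $R$ by
$$P=(1-\eta)Q+\eta R.\tag{14}$$
Then $R-Q=(P-Q)/\eta=O(\eta)$. For $P$ near $P^0$, it follows that $R$ is a source with $R_X=P_X$ and with the channel $P_{Z|XY}$. We let $T=0$ index the component $Q$. Then
$$P_{T|XY}(0|x,y)=(1-\eta)\frac{Q(x,y)}{P(x,y)}$$
has product form and tends to 1 as $P\to P^0$. This gives (5), and it remains to decompose $R$.

### B. Proof of Corollary 1

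Condition 1 holds because $P^0$ is positive and $X$ and $Y$ are dependent. Expanding the covariance of the mixture (14) gives
$$\delta=\eta\operatorname{Cov}_R(Y,Z)+\eta(1-\eta)(\mathbb E_RY-\mathbb E_QY)(\mathbb E_RZ-\mathbb E_QZ).$$
Hence $\operatorname{Cov}_R(Y,Z)=\delta/\eta+O(\eta^2)$. This quantity is of order $\eta$ and has the sign of $\delta$, which by assumption is the sign of $\Gamma$.

Let $D=P_X\times R_Y\times P_{Z|XY}$, so that $X$ and $Y$ are independent under $D$. As $P\to P^0$, we have $\operatorname{Cov}_D(Y,Z)\to\operatorname{Var}_{P^0}(Y)\,\Gamma$. Therefore
$$\tau:=\frac{\operatorname{Cov}_R(Y,Z)}{\operatorname{Cov}_D(Y,Z)}$$
is positive and tends to 0. For $P$ near $P^0$, the measure $R'=(R-\tau D)/(1-\tau)$ is thus a source with $X$-marginal $P_X$ and channel $P_{Z|XY}$.

The covariance of $Y$ and $Z$ is affine on laws with a fixed $Y$-marginal. Hence it vanishes under $R'$, which for binary variables means that $Y\perp Z$. Finally, $D$ is a mixture of two sources with $X$-marginal $P_X$ in which $Y$ is constant. We have written $P$ as a mixture of four components of the required kind, and Theorem 2 applies. ∎

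### C. Proof of Corollary 2

Choose $z$ with $W(z|0)W(z|1)>0$. Given $Y=0$ and $Z=z$, both values of $X$ have positive probability under $P^0$, and they give different values of $P^0_{Y|X}(0|X)$. So Condition 1 holds.

The channel $R_{Y|X}$ is a mixture of the four functions from $\{0,1\}$ to itself. Under each of them, either $Y$ or $X\oplus Y$ is constant, so $Y\perp Z$. We have written $P$ as a mixture of five components of the required kind, and Theorem 2 applies. ∎

## VI. Proof of Theorem 3

Regard $P^{\times n}$ as a single source $P_0$, again with variables $X,Y,Z$, and let $I_0>0$ be its mutual information $I(X;Y)$. The four channels $X\to Y$, $X\to Z$, $Y\to X$ and $Y\to Z$ are tensor powers of invertible $2\times2$ matrices. Choose a closed Euclidean ball of radius $r>0$ around $P_0$ on which these channels have uniformly bounded inverses and $I(X;Y)\ge I_0/2$.

Fix auxiliary variables as in (3), and let $\mathsf V$ be the value of the sum there. Put $\Delta_i=I(U_i;V_i|U^{i-1})$ for $i<i_0$, and $\Delta_i=I(U_i;Z|U^{i-1})$ for $i\ge i_0$. The chain rule gives
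$$I(X;Y|U^{i-1})=I(U_i;V_i|U^{i-1})+I(X;Y|U^i),$$
so
$$I_0-\mathsf V=\sum_{i=1}^k\Delta_i+I(X;Y|U^k).\tag{15}$$

The conditional laws $P_i$ of $(X,Y,Z)$ given $U^i$ form a martingale. Step $i$ changes the marginal of the speaker's variable and preserves the channel from that variable to the other two. Suppose that $P_{i-1}$ lies in the ball. Invertibility and Pinsker's inequality then bound $\|P_i-P_{i-1}\|_2^2$ by a constant $C'$ times the divergence between the new and old marginals of $V_i$. The same bound holds with the marginals of $Z$.

Let $\nu$ be the probability that the martingale leaves the ball by time $k$. Stop it when it leaves. Orthogonality of its increments gives $r^2\nu\le C'\sum_i\Delta_i$. We also have $I(X;Y|U^k)\ge(1-\nu)I_0/2$. By (15),
$$I_0-\mathsf V\ge\min\{r^2/C',\ I_0/2\}>0.$$
This bound does not depend on $k$, $i_0$ or the auxiliary variables. ∎

## VII. Conclusion and Future Work

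We determined the secret key capacity on an open set of pairwise dependent binary sources and for an open family of noisy XOR sources. In both cases, the eavesdropper's observation does not reduce the key rate at all. Three questions remain.

1. What is the capacity of the noiseless XOR source? The neighborhood in Corollary 2 depends on the noise, and our argument gives no uniform neighborhood as the noise vanishes.

2. Is (4) alone sufficient for $S(X;Y\|Z)=I(X;Y)$? We used (5) and the closeness to $P^0$ only to ensure that the source regenerates more tokens than the sampling consumes.

3. Can the capacity in Corollary 1 be attained with a bounded number of rounds? The number of rounds in our protocol grows as the rate approaches $I(X;Y)$.

## Appendix A: Proof of Lemma 3

By complementing the output, we may assume that $p\le1/2$. Put
$$p_0=\frac{\lfloor128p\rfloor+1}{128},\qquad\theta=\frac{p(1-p_0)}{(1-p)p_0}\in[0,1).$$

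A *trial* uses five auxiliary coins $c_0,\dots,c_4$, where $c_j\sim\mathrm{Bern}(\theta^{2^j})$. It generates $e\sim\mathrm{Bern}(p_0)^{\times31}$ exactly from hidden fair bits and computes the binary digits $k_0,\dots,k_4$ of the weight $|e|$. It then opens the bit $\bigwedge_j(\neg k_j\vee c_j)$, and *succeeds* if this bit is 1. Apart from the auxiliary coins, its cost is bounded by an absolute constant.

Given $e$, the trial succeeds with probability $\theta^{|e|}$. Therefore $e\sim\mathrm{Bern}(p)^{\times31}$ given success. The probability of success is
$$\Big(\frac{1-p_0}{1-p}\Big)^{31}\ge\Big(\frac{63}{64}\Big)^{31}>\frac12.$$

To produce a batch of $n$ coins, run $\lceil n/10\rceil$ trials and keep the first $n$ coins from the successful ones. There are enough successes except with probability $e^{-\Omega(n)}$, uniformly in $p$. If there are too few, output zeros. Given the opened bits, and provided there are enough successes, the coins are i.i.d. $\mathrm{Bern}(p)$. We have thus reduced one batch of size $n$ to five batches of size $\lceil n/10\rceil$, at cost $O(n)$.

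Start with $n=N$ and recurse until the batch size is at most $\sqrt N$. The batches at depth $d$ contain $O(N2^{-d})$ coins in total. Hence all the trials together have cost $O(N)$ and open $O(N)$ bits. At most $N$ batches are produced by trials, each of size more than $\sqrt N$, so the probability that any of them fails is $o(1)$.

The last level has depth $\frac12\log_{10}N+O(1)$ and therefore contains $O(N^{0.9})$ coins. We generate each of these directly, by comparing $\lceil2\log N\rceil$ hidden fair bits with the binary expansion of its bias. This adds $o(N)$ to the cost and $o(1)$ to the total variation error. ∎

## Appendix B: Proof of Lemma 5

We first build a weak token from a fixed number of samples, with messages from Bob only. We then combine many weak tokens.

For an $\mathbb F_q$-valued variable $U$, define
$$\omega(U|V):=\sum_vq\min_u\Pr(U=u,V=v).$$
This quantity is $2q$-Lipschitz in total variation. On an enlarged probability space, there is an event of probability $\omega(U|V)$ such that $U$ is uniform given this event and $V$.

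### A. A Weak Token

We design the protocol for $P^0$. Let $\xi=-\log P^0_{Y|X}(Y|X)$, with mean $\bar\xi>0$ and variance $\sigma^2$. By Condition 1, we have $\sigma^2>0$ and
$$\gamma:=\operatorname{Var}\big(\mathbb E[\xi|Y,Z]\big)/\sigma^2<1.$$
Let $\Phi$ be the standard normal distribution function. For integers $M$ and $\ell$, define $t$ and $\vartheta$ by
$$\big(1-\Phi(-t)\big)^M=1-2/q,\qquad\vartheta=\ell\bar\xi-t\sigma\sqrt\ell.$$
For a segment of $\ell$ samples, put $\iota=\sum_i\xi_i$, and call the segment *good* if $\iota\le\vartheta$. Until $M$ is varied below, limits are taken as $\ell\to\infty$ with $M$ fixed.

To *offer* an element $s\in\mathbb F_q$ on a segment, Bob draws uniformly random functions
$$\phi_1:\mathcal Y^\ell\to\{0,1\}^{\lceil\vartheta+\ell^{1/4}\rceil},\qquad\phi_2:\mathcal Y^\ell\to\mathbb F_q.$$
He sends $\phi_1$, $\phi_2$, $\phi_1(Y^\ell)$ and $s+\phi_2(Y^\ell)$. Alice lists the sequences of conditional probability at least $2^{-\vartheta}$ given $X^\ell$. If exactly one of them matches the first hash value, she uses it to recover $s$.

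Her list has at most $2^\vartheta$ entries, so a wrong entry matches with probability at most $2^{-\ell^{1/4}}$. Thus, up to probability $o(1)$, she recovers an element exactly when the segment is good, and the element is correct.

We also use the leftover hash lemma [20] in the following form. Suppose that a sub-probability measure has atoms at most $\kappa$, and that a uniformly random function maps its support to a set of size $D$. Then the joint measure of the function and its value is within $\sqrt{D\kappa}$, in $\ell_1$ distance, of the uniform measure of the same mass. Apply this given $X^\ell$, on the event $\iota\ge\vartheta+2\ell^{1/4}$, where $D\kappa=o(1)$. By the central limit theorem, $\Pr(\vartheta<\iota<\vartheta+2\ell^{1/4})\to0$. Consequently, the law of Alice's observation, restricted to the event that the segment is not good, is within $o(1)$ of a measure that does not depend on $s$.

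The weak token uses $qM$ segments. Bob draws independent uniform $g,h\in\mathbb F_q$. For each label $j\in\mathbb F_q$, he offers $gj+h$ on $M$ segments. Alice chooses $c$ uniformly among the labels for which she recovers an element, and calls the recovered element $\hat s$. If there is no such label, she chooses $c$ uniformly from $\mathbb F_q$ and puts $\hat s=0$.

Let $J_j$ indicate that label $j$ has a good segment. These indicators are i.i.d., and $\Pr(J_j=1)\to2/q$.

*1) Correctness.* We have
$$\limsup\Pr(\hat s\ne gc+h)\le(1-2/q)^q<0.136.$$

*2) Privacy of $g$.* Let $V$ consist of Alice's view and $gc+h$. Suppose that exactly one indicator $J_j$ equals 1. Up to $o(1)$, we then have $c=j$, and $V$ depends on $(g,h)$ only through $gj+h$, which is independent of $g$. Suppose instead that no indicator equals 1. Up to $o(1)$, Alice's view is then independent of $(g,h)$, and $gc+h$ is again independent of $g$. Therefore
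$$\liminf\omega(g|V)\ge(1-2/q)^q+2(1-2/q)^{q-1}>0.405.$$

*3) Privacy of $c$.* Let $W$ consist of Bob's randomness and all the samples of $Y$ and $Z$. Draw a second copy of Alice's samples, conditionally independent of the first given $W$, and mark the resulting variables with primes. In each segment, the normalized pair $(\iota,\iota')$ converges to a standard bivariate normal vector with correlation $\gamma$. Hence
$$\mathbb E\big[\Pr(J_j=0|W)^2\big]=\Pr(J_j=J_j'=0)\to\big(1-2\Phi(-t)+\zeta\big)^M,$$
where $\zeta$ is the probability that both normal coordinates are at most $-t$. Considering their sum gives
$$\zeta\le\Phi\big(-t\sqrt{2/(1+\gamma)}\big).$$

Now let $M\to\infty$. Then $t\to\infty$ and $M\Phi(-t)$ stays bounded. Since $\gamma<1$, we obtain $M\zeta\to0$, and the limit above tends to $(1-2/q)^2$. So $\Pr(J_j=1|W)$ converges to $2/q$ in mean square. The indicators are conditionally independent given $W$, and Alice's rule is symmetric in the labels. It follows that $\omega(c|W)\to1$ as first $\ell\to\infty$ and then $M\to\infty$.

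We can now fix $M$ and $\ell$ so that
$$\Pr(\hat s\ne gc+h)<0.14,\qquad\omega(g|V)>0.4,\qquad\omega(c|W)>0.99.\tag{16}$$
The protocol is finite, so these three quantities are continuous in the law of the samples. Hence (16) holds throughout a neighborhood $\mathcal N$ of $P^0$.

### B. Combining Weak Tokens

By [21], there are function fields over $\mathbb F_q$ whose number of rational places tends to infinity and is asymptotic to $\sqrt q-1=255$ times the genus. Thus, for infinitely many $n$, there is such a field of genus at most $n/200$ with distinct rational places
$$\mathsf p_1,\dots,\mathsf p_n,\quad\mathsf r_1,\dots,\mathsf r_k,\quad\infty,\qquad\text{where }k=\lfloor n/100\rfloor.$$
Let $\mathcal L_d$ be the space of functions whose only pole is at $\infty$ and has order at most $d$. We use three standard facts [22].

- A product of elements of $\mathcal L_d$ and $\mathcal L_{d'}$ lies in $\mathcal L_{d+d'}$.
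- A non-zero element of $\mathcal L_d$ has at most $d$ zeros.
- By the Riemann–Roch theorem, a uniform element of $\mathcal L_d$ takes jointly uniform values at any set of at most $d+1-n/100$ rational places other than $\infty$.

Put $d_A=\lfloor0.05n\rfloor$ and $d_B=\lfloor0.64n\rfloor$. The parties generate $n$ independent weak tokens, indexed by $i$. This uses $n'=nqM\ell$ samples, so $k/n'$ tends to a positive constant.

Alice draws $f$ uniformly from $\mathcal L_{d_A}$ and sends her only message,
$$e_i=f(\mathsf p_i)+c_i,\qquad1\le i\le n.$$
Bob draws $u$ uniformly from $\mathcal L_{d_B}$ and $v$ uniformly from $\mathcal L_{d_A+d_B}$. He replies with
$$\chi_i=u(\mathsf p_i)+g_i,\qquad\psi_i=v(\mathsf p_i)+g_ie_i+h_i.$$
In characteristic 2, we have the identity
$$(g_ic_i+h_i)+\chi_if(\mathsf p_i)+\psi_i=(uf+v)(\mathsf p_i).\tag{17}$$
Alice evaluates the left-hand side with $\hat s_i$ in place of $g_ic_i+h_i$. She decodes the result to the nearest $\hat w\in\mathcal L_{d_A+d_B}$. The outputs are
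$$(a_j,a_j')=\big(f(\mathsf r_j),\hat w(\mathsf r_j)\big),\qquad(b_j,b_j')=\big(u(\mathsf r_j),v(\mathsf r_j)\big).$$

*Proof of (E1).* By (16), with probability $1-o(1)$ at most $0.15n$ of the $\hat s_i$ are wrong. Distinct elements of $\mathcal L_{d_A+d_B}$ differ in at least $0.31n$ of the places $\mathsf p_i$. So $\hat w=uf+v$, which gives (8).

*Proof of (E2).* Call $i$ *exposed* if the event associated with $\omega(g_i|V_i)$ fails. With probability $1-o(1)$, at most $0.61n$ indices are exposed. Condition on $f$, on all the $V_i$, on the exposed set, and on $g_i$ for exposed $i$. The remaining $g_i$ are independent and uniform, so the corresponding $\chi_i$ are uniform and independent of $u$.

By (17), the $\psi_i$ are determined by the conditioning, the $\chi_i$ and $uf+v$. The function $uf+v$ is uniform and independent of $u$, $f$ and the weak tokens. Thus Alice learns about $u$ only its values at the exposed places. Since $k+0.61n\le d_B+1-n/100$, the vector $\mathbf b$ is uniform given these values.

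*Proof of (E3).* Call $i$ *compromised* if the event associated with $\omega(c_i|W_i)$ fails. With probability $1-o(1)$, at most $0.02n$ indices are compromised. Condition on $u$, $v$, all the $W_i$, the compromised set, and $c_i$ for compromised $i$. The remaining $c_i$ are independent and uniform, so the corresponding $e_i$ are uniform and independent of $f$. Since $k+0.02n\le d_A+1-n/100$, the values of $f$ at the compromised places and at $\mathsf r_1,\dots,\mathsf r_k$ are jointly uniform. Hence $(e_1,\dots,e_n,\mathbf a)$ is uniform under the conditioning. ∎
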